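\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{The Size of a Connector of Bounded Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the order of magnitude of the smallest switching network of depth $k$ that routes every permutation of $n$ terminals. For each fixed $k\ge 2$, the number of edges required is
\[\Theta\big(n^{1+1/k}(\log n)^{1/k}\big).\]
The upper bound was proved by Pippenger and Yao in 1982, and we show that its logarithmic factor is necessary. We also show that this many edges suffice when an input may call several outputs at once.
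\end{abstract}
\maketitle

\section{Introduction}

An \emph{$n$-network} is an acyclic directed graph with $n$ \emph{inputs}, which have no incoming edges, and $n$ \emph{outputs}, which have no outgoing edges. Its other vertices are \emph{internal}. A \emph{route} is a directed path from an input to an output, and the \emph{depth} is the largest number of edges in a route. The network is a \emph{connector}, or is \emph{rearrangeable}, if for every bijection $\pi$ from the inputs to the outputs there are vertex-disjoint routes joining each input $i$ to $\pi(i)$. We write
\[c_k(n)=\min\{e(G): G \text{ is an $n$-connector of depth at most } k\}.\]
A \emph{generalised connector} must do more. For every function $f$ from the outputs to the inputs, it must have routes from $f(j)$ to $j$, one for each output $j$, such that routes from different inputs are vertex-disjoint. Defining $g_k(n)$ in the same way for these networks, we have $c_k(n)\le g_k(n)$.

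Connectors are among the basic objects of switching theory (see the survey \cite{P90}). With no restriction on the depth, the optimal size is $\Theta(n\log n)$, by the classical lower bound of Shannon \cite{S50} and the construction of Bene\v{s} \cite{B64}. At the other extreme, $c_1(n)=n^2$.

The intermediate depths have been harder to understand. Depth two was studied by de Bruijn, Erd\H{o}s and Spencer \cite{BES74} in 1974, and in 1982 Pippenger and Yao \cite{PY82} proved that, for every fixed $k$,
\begin{equation}\label{eq:PY}
\Omega\big(n^{1+1/k}\big)\le c_k(n)\le O\big(n^{1+1/k}(\log n)^{1/k}\big).
\end{equation}
For generalised connectors, Dolev, Dwork, Pippenger and Wigderson \cite{DDPW83} obtained the upper bound $O((n\log n)^{1+1/k})$, which Feldman, Friedman and Pippenger \cite{FFP88} improved to
\begin{equation}\label{eq:FFP}
g_k(n)=O\big(n^{1+1/k}(\log n)^{1-1/k}\big).
\end{equation}
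To our knowledge, the orders of magnitude in \eqref{eq:PY} and \eqref{eq:FFP} have not been improved since, for any $k\ge2$. Here we close both gaps.

\begin{theorem}\label{thm:main}
For every fixed $k\ge 2$, both $c_k(n)$ and $g_k(n)$ are
\[\Theta\big(n^{1+1/k}(\log n)^{1/k}\big).\]
\end{theorem}

The lower bound is new for all $k\ge2$, and the upper bound on $g_k(n)$ is new for all $k\ge3$. The networks in \eqref{eq:FFP} are also \emph{wide-sense nonblocking}, meaning that they can serve calls which arrive and depart one at a time, without rerouting. Theorem~\ref{thm:main} therefore shows that wide-sense nonblocking networks of depth two have optimal size $\Theta(n^{3/2}\sqrt{\log n})$. We do not settle the wide-sense problem for $k\ge3$.

Our lower bound is similar in spirit to the random greedy method that Beke, Li and Sahasrabudhe \cite{BLS25} introduced to determine the multicolour size Ramsey number of a path. We choose a bottleneck at random, and only then choose the permutation, so as to exploit the rare pairs whose routes all pass through it. The conclusion is robust: a network with too few edges has a permutation for which almost none of the calls can be routed simultaneously.

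\section{Proof overview}\label{sec:overview}

This section is informal, apart from the definition and observation with which it begins. Throughout the paper, logarithms are natural, $k$ is fixed and $n$ is sufficiently large.

\subsection{A first attempt}

We say that a set $X$ of vertices \emph{blocks} a pair $(i,j)$ if every route from $i$ to $j$ meets $X$. We allow $X$ to contain inputs and outputs.

\begin{obs}\label{obs:block}
If $X$ blocks $(i,\pi(i))$ for every input $i$, then at most $|X|$ of these pairs can be joined by vertex-disjoint routes.
\end{obs}

Suppose that $e(G)\le n\Delta/10$. We can afford to put every vertex of degree greater than $\Delta$ into $X$, after which only $O(\Delta^k)$ routes survive from each input. If $\Delta^k$ is much smaller than $n$, then most pairs are already blocked, and a random $\pi$ shows that $G$ is not a connector. This recovers the lower bound in \eqref{eq:PY}.

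To go further, we must deal with networks in which a typical pair has a large number $\mu\approx\Delta^k/n$ of surviving routes. We might add a random set of internal vertices to $X$. However, a small random set meets only a small proportion of the routes of a typical pair, so a random $\pi$ is no longer of any use.

\subsection{The random greedy approach}

A similar obstacle is overcome in \cite{BLS25}. There, one side of a bipartite graph is thrown into bins at random, and each vertex on the other side then joins the bin that holds the most of its neighbours. The fullest bin is much fuller than a typical one, and this gains a logarithm over choosing both sides at random.

Our argument has a similar order of play. The internal vertices are thrown into bins at random, and the first bin becomes the bottleneck. Each input then looks for the output that has the largest share of its routes through that bin. Since there are $n$ outputs to choose from, an input can take advantage of events of probability $n^{-\Omega(1)}$. If $\mu$ is a small multiple of $\log n$, one such event is that \emph{all} the routes of a pair meet the bin. For a single bipartite graph, a related use of rare events underlies the lower bound for dispersers of Radhakrishnan and Ta-Shma \cite{RT00}.

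\subsection{Toy example}

Suppose that $G$ has depth two and $Cn$ internal vertices, that each of these is joined to $\Delta$ inputs and $\Delta$ outputs, and that every pair has exactly $\mu$ routes. Thus $\mu n=C\Delta^2$. Use $q=10C$ bins, so that the first bin has about $n/10$ vertices. It blocks a given pair with probability $q^{-\mu}$, which is at least $n^{-1/4}$ provided that
\[\mu\le\frac{\log n}{4\log q}.\]
Two pairs with a common terminal rarely share an internal vertex, so we expect the blocked pairs to form a nearly regular bipartite graph. If the inputs choose their outputs greedily, we then obtain about $n/2$ disjoint blocked pairs, which cannot all be routed through $n/10$ vertices. Hence a connector of this form needs $\mu=\Omega(\log n)$, and so it has $\Omega(n^{3/2}\sqrt{\log n})$ edges.

Two points need care in general. The first is that, unlike in \cite{BLS25}, the greedy choices compete with one another, because they must form a matching. The second is that there may be far more than $n$ internal vertices, of very different degrees. We shall sample each vertex with probability proportional to its degree and, as in \cite{BLS25}, divide the degrees into geometric classes. Routes through vertices of low degree are harder to hit, but they are so much scarcer that the total cost is summable.

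For the upper bound we use a stack of $\Theta(\log n)$ butterflies, with the terminals attached to each at random, so that every pair has one route in each butterfly. The difficulty in the generalised setting is that a busy input can exhaust the vertices near it. We give such inputs private parts of each layer, and resolve all remaining conflicts at once using a theorem of Haxell.

\section{The key lemma}

The lower bound in Theorem~\ref{thm:main} comes from the following statement.

\begin{lemma}[Key lemma]\label{lem:key}
Let $k\ge2$ and $0<\eps<1$, and let $n$ be sufficiently large. Let $G$ be an $n$-network of depth at most $k$ with
\[e(G)\le\frac{\eps^{3/2}}{40}\,n\,(n\log n)^{1/k}.\]
Then there are a bijection $\pi$ and a set $X$ of at most $\eps n$ vertices such that $X$ blocks $(i,\pi(i))$ for every input $i$.
\end{lemma}

We first isolate the step in which the permutation responds to the random set. The pairs may be blocked with very different probabilities, so we weight each by the reciprocal of its probability.

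\begin{lemma}[Finding a large matching]\label{lem:matching}
Let $Y$ be a random subset of a finite set $V$, containing its elements independently. Let $B$ be a bipartite graph with $n$ vertices on each side, and for each edge $e$ let $S_e\subset V$ satisfy $\PP(S_e\subset Y)\ge 1/T$. Suppose that, for every vertex $u$ of $B$, there are at most $M$ ordered pairs $(e,e')$ of edges at $u$, possibly equal, with $S_e\cap S_{e'}\neq\emptyset$. If $\nu$ is the size of a largest matching among the edges $e$ with $S_e\subset Y$, then
\[\EE\,\nu\ge\frac{e(B)}{n}-2\sqrt{TM}.\]
\end{lemma}

\begin{proof}
For each edge $e$ and each vertex $u$, put
\[Z_e=\frac{\mathbf 1(S_e\subset Y)}{\PP(S_e\subset Y)}\qquad\text{and}\qquad Z_u=\sum_{e\ni u}Z_e.\]
Then $\EE Z_e=1$, $0\le Z_e\le T$ and $\EE Z_u\le n$. If $S_e$ and $S_{e'}$ are disjoint, then $Z_e$ and $Z_{e'}$ are independent. Otherwise their covariance is at most $\EE\,Z_eZ_{e'}\le T$. Thus $\Var(Z_u)\le TM$, and so
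\[\EE\,(Z_u-n)_+\le\EE\,|Z_u-\EE Z_u|\le\sqrt{TM}.\]
By K\H{o}nig's theorem, the edges with $Z_e>0$ are covered by a set $U$ of $\nu$ vertices. Therefore
\[\sum_e Z_e\le\sum_{u\in U}Z_u\le n\nu+\sum_{u\in V(B)}(Z_u-n)_+.\]
Taking expectations gives $e(B)\le n\,\EE\nu+2n\sqrt{TM}$.
\end{proof}

It remains to choose the random set and the sets $S_e$, and to check that most pairs are blocked with a probability that is not too small.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Set
\[\Delta=\frac{\sqrt\eps}{10}(n\log n)^{1/k},\]
so that $e(G)\le\eps n\Delta/4$ and $\Delta^k\le\eps10^{-k}n\log n$. Write $\deg(v)$ for the sum of the in-degree and out-degree of $v$ in $G$. Let $Y$ contain each vertex $v$ of $G$ independently with probability $\min\{1,\deg(v)/\Delta\}$. Then
\begin{equation}\label{eq:Y}
\EE\,|Y|\le\frac{2e(G)}{\Delta}\le\frac{\eps n}{2}.
\end{equation}

Call a route \emph{light} if it has at least one internal vertex and all its vertices have degree at most $\Delta$. Every route that is not light either is a single edge or is certain to meet $Y$. On each light route, fix an internal vertex of largest degree and call it the \emph{marker} of the route. Let $S_{ij}$ be the set of markers of the light routes from $i$ to $j$. If $ij$ is not an edge of $G$ and $S_{ij}\subset Y$, then $Y$ blocks $(i,j)$. Moreover,
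\[\PP(S_{ij}\subset Y)=e^{-W_{ij}},\qquad\text{where}\qquad W_{ij}=\sum_{v\in S_{ij}}\log\frac{\Delta}{\deg(v)}.\]

\begin{claim}\label{claim:cost}
For every input $i$, we have $\sum_j W_{ij}\le 3k\Delta^k$.
\end{claim}

\begin{proof}
For each integer $s\ge0$, consider the light routes from $i$ whose marker has degree in $(\Delta e^{-s-1},\Delta e^{-s}]$. All internal vertices of such a route have degree at most $\Delta e^{-s}$. For $2\le\ell\le k$, the number of these routes with $\ell$ edges is therefore at most
\[\Delta\,(\Delta e^{-s})^{\ell-1}\le\Delta^ke^{-s}.\]
Each of them contributes at most $s+1$ to the sum. Hence
\[\sum_jW_{ij}\le k\Delta^k\sum_{s\ge0}(s+1)e^{-s}=\frac{k\Delta^k}{(1-e^{-1})^2}\le3k\Delta^k.\qedhere\]
\end{proof}

Let $B$ be the bipartite graph of all input--output pairs $(i,j)$ such that $ij\notin E(G)$ and $W_{ij}\le(\log n)/(2k)$. By Claim~\ref{claim:cost}, the number of pairs missing from $B$ is at most
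\begin{equation}\label{eq:missing}
e(G)+n\cdot3k\Delta^k\cdot\frac{2k}{\log n}\le e(G)+6k^210^{-k}\eps n^2\le\frac{\eps n^2}{4},
\end{equation}
since $6k^210^{-k}\le0.24$ for $k\ge2$ and $e(G)=o(n^2)$.

We apply Lemma~\ref{lem:matching} with $T=n^{1/(2k)}$. To bound $M$, fix an input $i$. There are at most $k\Delta^k$ light routes from $i$, so $\sum_j|S_{ij}|\le k\Delta^k$. If $v\in S_{ij'}$, then $j'$ can be reached from $v$ by a path with at most $k-1$ edges whose vertices have degree at most $\Delta$. A given $v$ therefore lies in $S_{ij'}$ for at most $k\Delta^{k-1}$ outputs $j'$. The same argument applies to a fixed output, with the edges reversed. So we may take $M=k^2\Delta^{2k-1}$, and then
\[TM\le k^2n^{1/(2k)}(n\log n)^{2-1/k}=o(n^2).\]
Together with \eqref{eq:missing}, Lemma~\ref{lem:matching} shows that the pairs of $B$ with $S_{ij}\subset Y$ contain a matching of expected size at least $(1-\eps/4-o(1))n$.

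Extend this matching arbitrarily to a bijection $\pi$, and let $X$ consist of $Y$ and the inputs that the matching missed. Then $X$ blocks every pair $(i,\pi(i))$. By \eqref{eq:Y}, we have $\EE|X|\le(3\eps/4+o(1))n$, so $|X|\le\eps n$ for some outcome.
\end{proof}

\section{Proof of the main theorem}

Lemma~\ref{lem:key} with $\eps=1/2$, together with Observation~\ref{obs:block}, gives
\[g_k(n)\ge c_k(n)\ge\frac1{120}\,n^{1+1/k}(\log n)^{1/k}\]
for all large $n$. We now construct a generalised connector whose size matches this bound. The construction is a natural way of providing $\Theta(\log n)$ routes per pair, which is the number that the upper bound in \eqref{eq:PY} allows. What is new is the proof that it can route every function.

\subsection{The network}

Fix the constants
\[\delta=\frac1{4k},\qquad\gamma=4^{-1/\delta},\qquad\eta=\gamma^4,\qquad\lambda=\frac{\gamma\delta}{8k},\qquad K=\frac3{\lambda\eta}.\]
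Let $P=\lceil20k\log n\rceil$, let $b$ be the least positive integer with $b^kP^{k-1}\ge Kn$, and put $d=bP$. Then $b\to\infty$, $b^kP^{k-1}=O(n)$ and $d=O((n\log n)^{1/k})$.

The internal vertices form $P$ disjoint \emph{planes}, each with layers $1,\dots,k-1$. Within a plane, the vertices of layer $t$ are the strings
\[(a_t,\dots,a_{k-1};\,z_1,\dots,z_t),\]
where $a_{k-1},z_1\in[b]$ and all other entries lie in $[d]$. For $t\le k-2$, we join this vertex to the $d$ vertices $(a_{t+1},\dots,a_{k-1};z_1,\dots,z_t,z_{t+1})$ in the next layer of the same plane.

A \emph{row} consists of all the vertices in one plane and one layer that have a given $a$-string. In layer $t$, each plane has $R_t=bd^{k-1-t}$ rows, each containing $C_t=bd^{t-1}$ vertices. The total number of vertices in layer $t$ is thus
\begin{equation}\label{eq:layer}
PR_tC_t=b^kP^{k-1}\ge Kn.
\end{equation}

For each plane $x\in[P]$, give every input $i$ a label $a^x(i)\in[d]^{k-2}\times[b]$, and every output $j$ a label $z^x(j)\in[b]\times[d]^{k-2}$. In plane $x$, join $i$ to the $b$ vertices $(a^x(i);z_1)$ of layer $1$, and join the $b$ vertices $(a_{k-1};z^x(j))$ of layer $k-1$ to $j$. This network has depth $k$, and its number of edges is
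\[2nPb+(k-2)b^kP^{k-1}d=O(nd)=O\big(n^{1+1/k}(\log n)^{1/k}\big).\]

Each plane $x$ contains a route $Q_x(i,j)$ from $i$ to $j$, whose vertex in layer $t$ is
\[\big(a^x_t(i),\dots,a^x_{k-1}(i);\,z^x_1(j),\dots,z^x_t(j)\big).\]
The row containing this vertex does not depend on $j$. In layer $t$, each input therefore has $P$ rows, one in each plane. For a set $I$ of inputs, let $N_t(I)$ be the set of all their rows in layer $t$.

We need two properties of the labels, which we verify in Appendix~\ref{app:labels}.

\begin{lemma}\label{lem:labels}
The labels can be chosen so that the following hold for every $t\in[k-1]$.
\begin{enumerate}
\item[(A)] Every set $I$ of at most $\eta R_t$ inputs satisfies $|N_t(I)|\ge(1-\delta/4)P|I|$.
\item[(B)] Let $S$ be a nonempty set of outputs, and let $f$ map $S$ to the inputs, taking each value at most $\lambda PC_t$ times. Let $X$ be a set of at most $2k|S|$ vertices of layer $t$. Then, for some $j\in S$, fewer than $2\delta P$ of the $P$ routes $Q_x(f(j),j)$ meet $X$.
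\end{enumerate}
\end{lemma}

\subsection{Routing the calls}

We use the following theorem of Haxell \cite{H95,H01}. An \emph{independent transversal} of a vertex-partitioned graph is an independent set with one vertex in each class.

\begin{theorem}[Haxell]\label{thm:haxell}
Let $H$ be a graph whose vertex set is partitioned into classes $V_1,\dots,V_n$. If $H$ has no independent transversal, then there are a nonempty set $S\subset[n]$ and a set $D$ of at most $2(|S|-1)$ vertices such that every vertex of $\bigcup_{j\in S}V_j$ has a neighbour in $D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show that the network above, with the labels from Lemma~\ref{lem:labels}, is a generalised connector. Fix a function $f$ from the outputs to the inputs, and call an input $i$ \emph{busy in layer $t$} if $|f^{-1}(i)|>\lambda PC_t$.

We first enlarge the set of busy inputs until its rows have little effect on any other input. This is a standard device for expanders, in the spirit of \cite{FFP88}.

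\begin{claim}\label{claim:closure}
For each $t$ there is a set $I_t$ of at most $\eta R_t$ inputs, containing all those busy in layer $t$, such that every input outside $I_t$ has fewer than $\delta P$ of its rows in $N_t(I_t)$.
\end{claim}

\begin{proof}
By \eqref{eq:layer}, the number $h$ of busy inputs is at most $n/(\lambda PC_t)\le\eta R_t/3$. If $h=0$, take $I_t=\emptyset$. Otherwise, start with the set $I$ of busy inputs, and repeatedly add to $I$ any input with at least $\delta P$ rows in $N_t(I)$. If we made $h$ such additions, we would have $|I|=2h\le\eta R_t$ and
\[|N_t(I)|\le Ph+(1-\delta)Ph=(1-\delta/2)P|I|,\]
contrary to (A). So the process stops earlier, and we take $I_t$ to be the final set.
\end{proof}

By (A) and Hall's theorem, we can assign to each $i\in I_t$ at least $(1-\delta)P$ of its rows in layer $t$, so that no row is assigned twice. Say that a plane $x$ is \emph{allowed} for an input $i$ if, for every $t$, the row of $i$ in layer $t$ of plane $x$
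\begin{itemize}
\item is assigned to $i$, when $i\in I_t$;
\item lies outside $N_t(I_t)$, when $i\notin I_t$.
\end{itemize}
Each layer rules out at most $\delta P$ planes, so at least $3P/4$ planes are allowed for each input.

For each output $j$, let $V_j$ be the set of routes $Q_x(f(j),j)$ for which $x$ is allowed for $f(j)$. Form a graph $H$ on $\bigcup_jV_j$ by joining two routes if they start at different inputs and share a vertex. An independent transversal of $H$ is exactly the routing we want.

Adjacent routes have different inputs and different outputs, so they share an internal vertex. Suppose that this vertex is in layer $t$. Then \emph{neither of the two inputs belongs to $I_t$}. Indeed, if one of them did, then the common row would be assigned to it, and the plane would not be allowed for the other.

Assume that $H$ has no independent transversal, and take $S$ and $D$ from Theorem~\ref{thm:haxell}. Let $X_t$ be the set of vertices of layer $t$ that lie on routes in $D$, so that $|X_t|\le2|S|$. For each $j\in S$, every route in $V_j$ meets $X_t$ for some $t$ with $f(j)\notin I_t$. Hence there is a layer $t(j)$, in which $f(j)$ is not busy, such that at least $3P/(4k)\ge2\delta P$ of these routes meet $X_{t(j)}$.

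By the pigeonhole principle, $t(j)$ takes the same value $t$ on some $S'\subset S$ with $|S'|\ge|S|/k$. Now $|X_t|\le2k|S'|$, so $S'$, the restriction of $f$ to $S'$, and $X_t$ contradict (B). Thus $H$ has an independent transversal, and the proof is complete.
\end{proof}

\appendix

\section{Deferred analysis of the random labels}\label{app:labels}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Choose all the labels independently and uniformly at random. Note that $\gamma^{\delta}=\eta^{\delta/4}=1/4$.

For (A), fix $t$ and a set $I$ of $s\le\eta R_t$ inputs, and reveal their $Ps$ rows one at a time. Given the past, each row repeats an earlier one with probability at most $s/R_t\le\eta$. The probability of more than $\delta Ps/4$ repeats is therefore at most
\[2^{Ps}\eta^{\delta Ps/4}=2^{-Ps}.\]
So (A) fails with probability at most $k\sum_{s\ge1}n^s2^{-Ps}=o(1)$. Fix input labels for which it holds. From now on, only the output labels are random.

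For (B), fix $t,S,f,X$ as in its statement, and write $s=|S|$. Call a row \emph{dense} if at least $\gamma C_t$ of its vertices lie in $X$, and let $F$ be the set of dense rows. Using $s\le n$ and \eqref{eq:layer}, we have
\begin{equation}\label{eq:dense}
|F|\le\frac{2ks}{\gamma C_t}\le\frac{2kPR_t}{\gamma K}=\frac{\delta\eta PR_t}{12}.
\end{equation}
Call an input \emph{crowded} if at least $\delta P$ of its rows in layer $t$ are dense. If $I$ is a set of at most $\eta R_t$ crowded inputs, then (A) gives
\[(1-\delta/4)P|I|\le|N_t(I)|\le|F|+(1-\delta)P|I|,\]
and hence $|I|\le4|F|/(3\delta P)\le\eta R_t/9$. Since $R_t\ge b\to\infty$, this rules out $|I|=\lfloor\eta R_t\rfloor$. We may therefore take $I$ to be the set of all crowded inputs, and the first bound in \eqref{eq:dense} shows that there are at most
\[\frac{4|F|}{3\delta P}\le\frac{s}{3\lambda PC_t}\]
of them. As $f$ takes each value at most $\lambda PC_t$ times, there are at least $s/2$ outputs $j\in S$ for which $f(j)$ is not crowded.

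If (B) fails for $t,S,f,X$, then for each such $j$ at least $\delta P$ of the routes $Q_x(f(j),j)$ meet $X$ in a row that is not dense. The vertex of $Q_x(f(j),j)$ in layer $t$ is uniformly distributed in a fixed row, and these vertices are independent for different pairs $(j,x)$. The probability of failure is thus at most
\[\big(2^P\gamma^{\delta P}\big)^{s/2}=2^{-Ps/2}\le n^{-6ks}.\]
Each layer has fewer than $n^2$ vertices. For given $t$ and $s$, there are therefore at most $n^{2s}\cdot n^{4ks}\le n^{5ks}$ choices of $(S,f,X)$. So (B) fails with probability at most $k\sum_{s\ge1}n^{-ks}=o(1)$, and suitable labels exist.
\end{proof}

\end{document}
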